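\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\Symm{\mathfrak{S}}
\newcommand\pp{\mathbf{p}}
\newcommand\fix{\operatorname{fix}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cO{\mathcal{O}}

\begin{document}

\title{A uniform Jackson formula for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lewis and Morales counted factorizations of a Coxeter element of $G(d,1,n)$ by the fixed space dimensions of the factors, and asked for a uniform version of their formula. We prove one for every irreducible complex reflection group, with the Coxeter element replaced by the average of all elements $g$ weighted by $\det(1-g)$. We determine exactly when this average equals the count for a Coxeter element, and in those cases we refine the count by the orbits of the fixed spaces. We also give the refined count for $G(d,d,n)$, with no transitivity condition. For the ten remaining well generated groups, no condition on the subgroup generated by the factors yields a formula of the same shape. For $E_8$, no notion of transitivity that includes the generating factorizations does.
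\end{abstract}

\section{Introduction}

Our starting point is a theorem of Lewis and Morales that carries Jackson's count of factorizations of a long cycle \cite{J} over to wreath products. Let $W$ be an irreducible complex reflection group acting on a space $V$ of dimension $n$. For $g\in W$ and $k\geq1$, put
\[
F_g(x_1,\ldots,x_k):=\sum_{u_1\cdots u_k=g}x_1^{\dim\fix(u_1)}\cdots x_k^{\dim\fix(u_k)}.
\]
The \emph{Jackson sum} of a list of polynomials $Q=(Q_0,\ldots,Q_n)$ is
\[
J_Q:=|W|^{k-1}\sum_{\pp\in\{0,\ldots,n\}^k}M^n_{\pp}\,Q_{p_1}(x_1)\cdots Q_{p_k}(x_k),
\qquad
M^n_{\pp}:=\sum_{j=0}^n(-1)^j\binom nj\prod_{i=1}^k\binom{n-j}{p_i-j}.
\]

\begin{theorem}[{Lewis--Morales \cite[Thm.~1.3]{LM}}]\label{thm:LM}
If $d>1$ and $c$ is a Coxeter element of $G(d,1,n)$, then $F_c=J_Q$ for all $k$, where $Q_p(x)=\prod_{i=0}^{p-1}\frac{x-1-id}{(i+1)d}$.
\end{theorem}

Lewis and Morales also found Jackson sums for the transitive factorizations in $G(d,d,n)$ and, case by case, for all factorizations in the well generated groups of ranks $2$ and $3$ other than $G_{25}$. They asked whether one uniform formula lies behind these results, whether a general notion of transitivity would extend it to all well generated groups, and whether the counts can be refined by the orbits of the fixed spaces \cite[Ques.~8.1, 8.2, 8.9]{LM}. This paper addresses the three questions.

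A \emph{flat} is an intersection $X$ of reflecting hyperplanes. Write $W_X$ for its pointwise stabilizer and $\kappa_X$ for the characteristic polynomial of the arrangement induced on $X$, and define
\begin{equation}\label{eq:P}
P_p(x):=\frac{1}{\binom np|W|}\sum_{\dim X=p}|W_X|\,\kappa_X(x).
\end{equation}

\begin{theorem}\label{thm:uniform}
For every irreducible complex reflection group $W$, well generated or not, and every $k\geq 1$,
\[
\frac1{|W|}\sum_{g\in W}\det(1-g)\,F_g=J_P.
\]
\end{theorem}

The proof, in Section~\ref{sec:uniform}, does not use the classification and also keeps track of the orbits of the fixed spaces. The weights $\det(1-g)/|W|$ add up to $1$. In $\Symm_{n+1}$ they form the uniform distribution on long cycles, so that case is Jackson's formula. The next result shows that Theorem~\ref{thm:LM} and the formulas in ranks $2$ and $3$ are instances of the same identity, and that there are no others.

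We say that a sequence of polynomials $T_k(x_1,\ldots,x_k)$, $k\geq1$, has a \emph{short formula} if there are constants $\gamma_j$ and polynomials $g_j$, independent of $k$, with $T_k=\sum_{j=0}^n\gamma_j\,g_j(x_1)\cdots g_j(x_k)$. Every Jackson sum has one, since
\begin{equation}\label{eq:short}
|W|\,J_Q=\sum_{j=0}^n(-1)^j\binom nj\prod_{i=1}^kg_j(x_i)
\qquad\text{for}\qquad g_j=|W|\sum_p\binom{n-j}{p-j}Q_p.
\end{equation}

\begin{theorem}\label{thm:cox}
Let $c$ be a Coxeter element of an irreducible well generated group $W$ of rank $n$.
\begin{enumerate}
\item[(a)] Any monomial with at most one exponent less than $n-1$ has the same coefficient in $F_c$ and in $J_P$.
\item[(b)] The following are equivalent:
\begin{enumerate}
\item[(i)] $F_c=J_P$ for all $k$;
\item[(ii)] $F_c$ has a short formula;
\item[(iii)] the count refined by orbits of fixed spaces is given by the product formula \eqref{eq:product} for all $k$;
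\item[(iv)] $W$ is $\Symm_{n+1}$ or $G(d,1,n)$, or $n\leq3$ and $W\neq G_{25}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Formula \eqref{eq:product} contains the cycle type formulas of Bernardi--Morales \cite[Cor.~1.4]{BM} and Lewis--Morales \cite[Thm.~7.2]{LM}. The theorem is proved in Section~\ref{sec:cox}. Before that, in Section~\ref{sec:ddn}, we find the refined count for every $G(d,d,n)$ with $n\geq3$, without a transitivity condition. This leaves the ten groups
\begin{equation}\label{eq:ten}
G_{25},\quad F_4,\quad G_{29},\quad H_4,\quad G_{32},\quad G_{33},\quad G_{34},\quad E_6,\quad E_7,\quad E_8.
\end{equation}

One would most like a Jackson sum that counts the ``transitive'' factorizations of $c$ in each of these groups. In Section~\ref{sec:trans} we show that this is impossible. Call a set $\cS$ of factorizations of $c$ (of all lengths) \emph{admissible} if it contains every factorization whose factors generate $W$. Let $T^{\cS}_k$ be the part of $F_c(x_1,\ldots,x_k)$ that comes from $\cS$.

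\begin{theorem}\label{thm:trans}
Let $W$ be irreducible and well generated.
\begin{enumerate}
\item[(a)] There is an admissible $\cS$, defined by a condition on the subgroup generated by the factors, for which $T^{\cS}_k$ has a short formula, if and only if $W$ is not in the list \eqref{eq:ten}.
\item[(b)] If $W=E_8$, then $T^{\cS}_k$ has no short formula for any admissible $\cS$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:app} explains some constants left unexplained in \cite{LM}, and shows that in a Chevalley group of any type the uniform formula has an analogue for a single element. Section~\ref{sec:remarks} lists what remains open.

The closest earlier work after \cite{LM} is that of Chapuy and Douvropoulos \cite{CD}. Following Burman--Zvonkine \cite{BZ} and Michel \cite{Mi}, they compare the Coxeter class with the alternating sum of the exterior powers of $V$ in order to count weighted reflection factorizations. Theorem~\ref{thm:cox}(a) is a quick consequence of their theorem. The idea of averaging characteristic polynomials by means of the irreducibility of exterior powers is due to Hall, Puder and Sawin \cite{HPS}. Generation was proposed as a substitute for transitivity, for reflection factorizations, in \cite{DLM}.

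\section{Background}

\subsection{Complex reflection groups}

Our general reference is \cite{LT}. By theorems of Steinberg, each $W_X$ is generated by reflections, each $\fix(u)$ is a flat, and the representations $\Lambda^j:=\Lambda^jV$ are irreducible (for the last fact in this generality, see \cite[Thm.~1.2]{Hu}). The polynomials $\kappa_X$ are determined by
\begin{equation}\label{eq:kappa}
x^{\dim Z}=\sum_{X\subseteq Z}\kappa_X(x)\qquad\text{for every flat }Z.
\end{equation}
Let $\nu(X)$ be the index of $W_X$ in the setwise stabilizer of $X$. Let $N$ and $N^*$ be the numbers of reflections and of reflecting hyperplanes.

If $W$ is well generated, its largest degree $h$ satisfies $N+N^*=nh$. A \emph{Coxeter element} is an element $c$ with an eigenvector that lies on no reflecting hyperplane and whose eigenvalue $\zeta$ is a primitive $h$th root of unity. By Springer's theorem \cite[Thm.~4.2]{Sp}, the eigenvalues of $c$ are the $\zeta^{1-d_i}$, where $d_1,\ldots,d_n$ are the degrees. Moreover, every Coxeter element is conjugate to a power of $c$ prime to $h$. Applying a Galois automorphism to the character formulas below shows that our counts do not depend on the choice of $c$.

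\begin{lemma}\label{lem:generate}
No proper reflection subgroup of $W$ contains $c$.
\end{lemma}

\begin{proof}
If a reflection subgroup with degrees $d'_i$ contains $c$, then Springer's theorem applies to it too. So $d_i'\equiv d_i \pmod h$ after reordering. Since $1\leq d_i\leq h$, we get $d'_i\geq d_i$. The order of a reflection group is the product of its degrees, so the subgroup is $W$.
\end{proof}

\subsection{Colored factorizations and characters}

Given flats $X_1,\ldots,X_k$, let $C_g(X_1,\ldots,X_k)$ be the number of factorizations $g=u_1\cdots u_k$ together with a choice, for each $i$, of a flat $Y_i\subseteq\fix(u_i)$ in the orbit of $X_i$. By M\"obius inversion, knowing these numbers is equivalent to counting factorizations by the orbits of the fixed spaces. By \eqref{eq:kappa}, the sum of $C_g(X_1,\ldots,X_k)\prod_i\kappa_{X_i}(x_i)$ over orbit representatives is $F_g$. We use the normalizations
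\[
\rho_g(X_1,\ldots,X_k):=\frac{\nu(X_1)\cdots\nu(X_k)}{|W|^{k-1}}\,C_g(X_1,\ldots,X_k),
\qquad
m^n(p_1,\ldots,p_k):=\frac{M^n_\pp}{\prod_i\binom n{p_i}}=\sum_{j=0}^n(-1)^j\binom nj\prod_{i=1}^k\frac{\binom{p_i}j}{\binom nj}.
\]
For an irreducible character $\chi$, let $\chi^{W_X}$ be the space of $W_X$-invariants of the corresponding representation, and put
\[
\phi_\chi(X):=\frac{\dim\chi^{W_X}}{\chi(1)},\qquad
f_\chi(x):=\sum_{u\in W}\frac{\chi(u)}{\chi(1)}x^{\dim\fix(u)}=\sum_X|W_X|\,\kappa_X(x)\,\phi_\chi(X).
\]
The last equality follows from \eqref{eq:kappa}. The polynomial $f_\chi$ is monic of degree $n$. Its coefficient of $x^{n-1}$ is
\begin{equation}\label{eq:beta}
\beta_\chi=\sum_{H}\bigl(|W_H|\phi_\chi(H)-1\bigr),
\end{equation}
summed over the reflecting hyperplanes. This is the scalar by which the sum of all reflections acts on $\chi$. Galois conjugate characters have the same $\phi_\chi$.

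\begin{lemma}[Frobenius]\label{lem:frob}
If $\Psi=\sum a_\chi\chi$ is a linear combination of irreducible characters, then
\[
\frac1{|W|}\sum_g\Psi(g)\rho_g(X_1,\ldots,X_k)=\sum_\chi a_\chi\chi(1)\prod_i\phi_\chi(X_i),
\qquad
\sum_g\Psi(g)F_g=\sum_\chi a_\chi\chi(1)\prod_if_\chi(x_i).
\]
\end{lemma}

\begin{proof}
The elements $\sum_{Y\in WX}\sum_{u\in W_Y}u$ and $\sum_ux^{\dim\fix(u)}u$ are central. They act on $\chi$ by the scalars $|W|\phi_\chi(X)/\nu(X)$ and $f_\chi(x)$. Evaluate $\chi$ on a product of $k$ of them.
\end{proof}

We apply this to $\Psi_c:=\sum_\chi\chi(c^{-1})\chi$, which is the indicator function of the class of $c$ times the order of its centralizer. The left sides are then $\rho_c$ and $|W|F_c$. We call $\chi(1)\chi(c^{-1})$ the \emph{weight} of $\chi$. For the exceptional groups, the characters of nonzero weight and their polynomials $f_\chi$ are tabulated in \cite[App.~A]{LM}.

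\subsection{Tower equivalence}

\begin{theorem}[{Chapuy--Douvropoulos \cite[Thm.~2]{CD}}]\label{thm:CD}
Let $W$ be irreducible and well generated, let $1=W_0\subset\cdots\subset W_n=W$ be a maximal chain of subgroups of the form $W_X$, and let $R_i$ be the sum of the reflections in $W_i$. Then $\Psi_c$ and $\sum_j(-1)^j\Lambda^j$ agree on the subalgebra of $\CC W$ generated by the $R_i$.
\end{theorem}

\section{Factorization results for all complex reflection groups}\label{sec:uniform}

We prove Theorem~\ref{thm:uniform} together with its refinement by orbits.

\begin{theorem}\label{thm:uniform refined}
Let $W$ be any irreducible complex reflection group. For flats $X_1,\ldots,X_k$ of dimensions $p_1,\ldots,p_k$,
\[
\frac1{|W|}\sum_g\det(1-g)\,\rho_g(X_1,\ldots,X_k)=m^n(p_1,\ldots,p_k).
\]
Moreover, $\frac1{|W|}\sum_g\det(1-g)F_g=J_P$.
\end{theorem}

The proof rests on the following computation.

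\begin{lemma}\label{lem:wedge}
We have $\phi_{\Lambda^j}(X)=\binom{\dim X}j\big/\binom nj$ and $f_{\Lambda^j}=|W|\sum_p\binom{n-j}{p-j}P_p$.
\end{lemma}

\begin{proof}
A reflection with hyperplane $H=\ker\alpha$ has fixed space $\Lambda^jH$ on $\Lambda^jV$, and this is the kernel of contraction with $\alpha$. The forms $\alpha$ of the reflections in $W_X$ span the annihilator of $X$. The invariants of $W_X$ are therefore $\Lambda^jX$, which gives the first formula. By \eqref{eq:P}, it follows that $f_{\Lambda^j}=|W|\sum_p\binom np\binom pj\binom nj^{-1}P_p$. Finally, $\binom np\binom pj=\binom nj\binom{n-j}{p-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform refined}]
The function $\det(1-g)$ is the alternating sum of the irreducible characters $\Lambda^j$. Apply Lemmas~\ref{lem:frob} and~\ref{lem:wedge}, and compare with the definition of $m^n$ and with \eqref{eq:short}.
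\end{proof}

When $W$ is well generated, \eqref{eq:beta} gives $\beta_{\Lambda^j}=(N+N^*)(n-j)/n-N^*=N-jh$. Theorem~\ref{thm:CD} then identifies $\Lambda^j$ as an average of the characters that have this value of $\beta$.

\begin{corollary}\label{cor:mean}
Let $W$ be irreducible and well generated, and let $b\in\CC$. Then
\[
\sum_{\chi\,:\,\beta_\chi=b}\chi(1)\chi(c^{-1})\,\phi_\chi=
\begin{cases}(-1)^j\binom nj\phi_{\Lambda^j}&\text{if }b=N-jh\text{ with }0\leq j\leq n,\\0&\text{otherwise.}\end{cases}
\]
The same holds with $f$ in place of $\phi$. Evaluating at the flat $V$, the total weight of these characters is $(-1)^j\binom nj$ or $0$, respectively.
\end{corollary}

\begin{proof}
Choose a chain with $W_i=W_X$. The element $R_i$ is central in $\CC W_X$. It acts by the number of its summands on the trivial representation, and on no other irreducible one, because the reflections generate $W_X$. So the idempotent $e=|W_X|^{-1}\sum_{u\in W_X}u$ is a polynomial in $R_i$. Apply Theorem~\ref{thm:CD} to $e\,q(R_n)$, where the polynomial $q$ equals $1$ at $b$ and $0$ at every other $\beta_\chi$. For the statement about $f$, multiply by $|W_X|\kappa_X$ and sum over $X$.
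\end{proof}

\section{Factorization results for the group $G(d,d,n)$}\label{sec:ddn}

Let $W=G(d,d,n)$ with $d\geq2$ and $n\geq3$. A flat $X$ of dimension $p$ divides the coordinates into blocks. The coordinates that vanish on $X$, if there are any, form the \emph{zero block}, which has size at least $2$. The others form $p$ blocks, within each of which the coordinates are proportional on $X$. Let $\ell\in\{p,p+1\}$ be the total number of blocks and $\sigma$ the number of blocks of size $1$. Define
\[
B_j(X):=(p-\sigma)\binom{\ell-1}{j-1}+\sigma\binom{\ell-2}{j-1},\qquad A_j(X):=B_j(X)-\binom pj .
\]
In particular, $B_j(V)=n\binom{n-2}{j-1}$.

\begin{theorem}\label{thm:ddn}
For flats $X_1,\ldots,X_k$ of $G(d,d,n)$ of dimensions $p_1,\ldots,p_k$,
\[
\rho_c(X_1,\ldots,X_k)=1+(-1)^n\prod_i\binom{p_i}n+\sum_{j=1}^{n-1}(-1)^j\frac{\prod_iB_j(X_i)}{B_j(V)^{k-1}}-\sum_{j=2}^{n-2}(-1)^j\frac{\prod_iA_j(X_i)}{A_j(V)^{k-1}}.
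\]
\end{theorem}

\begin{proof}
We first decompose $\Psi_c$; the characters that occur are those found in \cite{CS}. Let $\omega=e^{2\pi i/d}$. If the underlying permutation of $g$ has cycle type $(n-1,1)$, let $z(g)$ be the unique nonzero diagonal entry of $g$ and put $\Theta_s(g)=(n-1)z(g)^s$. For other $g$ put $\Theta_s(g)=0$. We may take the class of $c$ to be the set of elements of this cycle type with $z(g)=\omega^{-1}$. Its centralizer has order $d(n-1)$, so $\Psi_c=\sum_{s=0}^{d-1}\omega^s\Theta_s$.

The function $\Theta_0$ factors through $\Symm_n$, and the Murnaghan--Nakayama rule gives
\[
\Theta_0=1+(-1)^n\operatorname{sgn}-\sum_{j=2}^{n-2}(-1)^j\xi_j,\qquad \xi_j:=\chi^{(n-j,2,1^{j-2})}.
\]
Now let $s\neq0$, and let $\eta_j$ be the hook character $\chi^{(n-j,1^{j-1})}$ of $\Symm_{n-1}$. The stabilizer of the last coordinate axis has the character $g\mapsto\eta_j(g)g_{nn}^s$. Let $\psi_{j,s}$ be the character of $W$ induced from it. The sum $\sum_j(-1)^{j-1}\eta_j$ is $n-1$ on long cycles and $0$ elsewhere, so
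\[
\Theta_s=\sum_{j=1}^{n-1}(-1)^{j-1}\psi_{j,s}.
\]
The induced module is a sum $E_1\oplus\cdots\oplus E_n$, and a diagonal matrix $g$ acts on $E_i$ by $g_{ii}^s$. For $n\geq3$ these $n$ characters of the diagonal subgroup are distinct, so $\psi_{j,s}$ is irreducible.

Next we compute invariants. The orbits of $W_X$ on the summands $E_i$ are the blocks of $X$. The zero block contributes no invariants, because some diagonal element of $W_X$ acts on its summand $E_i$ by a scalar other than $1$. If $i$ lies in another block, then $g_{ii}=1$ on the stabilizer of $i$ in $W_X$. This stabilizer acts on $E_i$ through a Young subgroup of $\Symm_{n-1}$. That subgroup has $\ell-1$ blocks if $\{i\}$ is a block of $X$, and $\ell$ blocks otherwise. The invariants of $\eta_j$ under a Young subgroup with $b$ blocks have dimension $\binom{b-1}{j-1}$. Hence $\dim\psi_{j,s}^{W_X}=B_j(X)$ for every $s\neq0$.

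By Pieri's rule, $\eta_j$ induces to $\xi_j+\Lambda^j\CC^n$ in $\Symm_n$. The same count, now including the zero block, gives
\[
\dim\xi_j^{W_X}=B_j(X)+(\ell-p)\binom{\ell-1}{j-1}-\binom\ell j=A_j(X).
\]
Finally, $\dim\operatorname{sgn}^{W_X}=\binom pn$ and $\sum_{s\neq0}\omega^s=-1$. The theorem now follows from Lemma~\ref{lem:frob}.
\end{proof}

\begin{corollary}\label{cor:ddn}
For $n=3$ we have $\rho_c=m^3(p_1,\ldots,p_k)$. For $n\geq4$, the characters of nonzero weight with $\beta_\chi=N-2h$ have exactly two different polynomials $f_\chi$, with total weights $n(n-2)$ and $-n(n-3)/2$.
\end{corollary}

\begin{proof}
For $n=3$, one checks on the five possible triples $(p,\ell,\sigma)$ that $B_j(X)=\binom pj$ for $j=1,2$.

For a hyperplane $H$ and any $n$, we have $B_j(H)/B_j(V)=(n-j)/n=\phi_{\Lambda^j}(H)$. So $\psi_{j,s}$ and $\xi_j$ both have $\beta=N-jh$. For $j=2$ the total weights are $B_2(V)$ and $-A_2(V)$, as stated, and it remains to separate the two polynomials.

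The function $u\mapsto(d+1)^{\dim\fix(u)}$ is the permutation character of $W$ on the vectors whose entries are $0$ or $d$th roots of unity. Hence $\chi(1)f_\chi(d+1)/|W|$ is the sum, over the orbits of such vectors, of the dimension of the invariants of the stabilizer. For each $r<n$, the vectors with $r$ nonzero entries form one orbit. On the corresponding flats, $B_2=1$ if $2\leq r\leq n-1$, and $A_2=1$ if $2\leq r\leq n-2$. Both vanish for all other $r\le n$. So $f_{\psi_{2,s}}(d+1)=|W|/n$, while $f_{\xi_2}(d+1)=2|W|/n$.
\end{proof}

\section{Coxeter elements in well generated groups}\label{sec:cox}

From now on $W$ is irreducible and well generated.

\subsection{The product formula}

The group $W$ has one or two orbits $\cO$ of reflecting hyperplanes. For each orbit, let $U_\cO$ be the reflection representation of the quotient of $W$ by the subgroup generated by the reflections of the other orbit. If there is only one orbit, then $U_\cO=V$. If there are two, the standard presentations \cite{BMR} show that the quotients are
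\begin{itemize}
\item $\Symm_n$ and $\ZZ/d\ZZ$ for $G(d,1,n)$,
\item two cyclic groups in rank $2$,
\item $G_4$ and $\ZZ/2\ZZ$ for $G_{26}$, and
\item two copies of $\Symm_3$ for $F_4$.
\end{itemize}
(Representations of this kind appear in \cite{CD}.) Put $n_\cO=\dim U_\cO$, so that $\sum n_\cO=n$, and put $p_\cO(X)=\dim U_\cO^{W_X}$. The formula in Theorem~\ref{thm:cox}(iii) is
\begin{equation}\label{eq:product}
\rho_c(X_1,\ldots,X_k)=\prod_\cO m^{n_\cO}\bigl(p_\cO(X_1),\ldots,p_\cO(X_k)\bigr).
\end{equation}

\begin{proposition}\label{prop:product}
Formula \eqref{eq:product} holds for the groups in Theorem~\ref{thm:cox}(iv).
\end{proposition}

\begin{proof}
For $\Symm_{n+1}$ we have $\Psi_c(g)=\det(1-g)$, so Theorem~\ref{thm:uniform refined} applies. For $G(d,d,3)$, see Corollary~\ref{cor:ddn}. We treat the other groups in turn. When there are two orbits, we index them by $1$ and $2$.

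\subsubsection*{The family $G(d,1,n)$}
Let $\delta(g)$ be the product of the nonzero entries of $g$, and let $U_1$ be the reflection representation of $\Symm_n$. The class of $c$ consists of the elements with $\delta(g)=\omega=e^{2\pi i/d}$ whose underlying permutation is an $n$-cycle. Hence
\[
\Psi_c=\sum_{s=0}^{d-1}\sum_{j=0}^{n-1}(-1)^j\omega^{-s}\,\delta^s\otimes\Lambda^jU_1 .
\]
If $W_X$ contains no diagonal reflection, then $p_2(X)=1$ and $\delta$ is trivial on $W_X$. Otherwise $p_2(X)=0$, and $W_X$ contains an element that acts on $\delta^s\otimes\Lambda^jU_1$ by $\omega^s$. Since $\sum_{s\neq0}\omega^{-s}=-1$, Lemma~\ref{lem:frob} gives
\[
\rho_c=m^{n-1}\bigl(p_1(X_1),\ldots,p_1(X_k)\bigr)\Bigl(1-\prod_ip_2(X_i)\Bigr).
\]
The last factor is $m^1(p_2(X_1),\ldots,p_2(X_k))$.

\subsubsection*{Rank two}
Here $\phi_\chi$ is determined by its values on hyperplanes, because $\chi$ is trivial exactly when all these values are $1$. With one orbit, \eqref{eq:beta} shows that $\beta_\chi$ determines $\phi_\chi$, and Corollary~\ref{cor:mean} finishes the proof.

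With two orbits, suppose that orbit $i$ has $N_i$ reflections and $N_i^*$ hyperplanes, one of which is $H_i$. Consider the factorizations of $c$ into reflections from the first orbit followed by reflections from the second. By \cite{dHR}, their exponential generating function is $|W|^{-1}\prod_{i=1}^2(e^{N_it_i}-e^{-N_i^*t_i})$. The sum of the reflections of orbit $i$ acts on $\chi$ by $N_i^*(|W_{H_i}|\phi_\chi(H_i)-1)$. So the characters with $(\phi_\chi(H_1),\phi_\chi(H_2))=(a,b)$ have total weight $(-1)^{a+b}$ if $a,b\in\{0,1\}$, and total weight $0$ otherwise. Thus $\rho_c=(1-\prod_ip_1(X_i))(1-\prod_ip_2(X_i))$.

\subsubsection*{The groups $H_3$, $G_{24}$ and $G_{27}$}
The tables of \cite[App.~A]{LM} show that the characters of nonzero weight with a given value of $\beta$ form at most two Galois orbits, each of nonzero total weight.\footnote{In the arXiv version, the polynomial of the two characters of degree $4$ of $H_3$ is misprinted. It should be $120P_3+180P_2+60P_1=x^3-x$.} The function $\phi_\chi$ is constant on each orbit.

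If $\beta$ is not of the form $N-jh$, then Corollary~\ref{cor:mean} shows that the two orbits have opposite weights and the same $\phi_\chi$. Their contributions to $\rho_c$ cancel. If $\beta=N-jh$, then one orbit contains $\Lambda^j$, since the eigenvalues of $c$ show that $\Lambda^j(c)\neq0$. Corollary~\ref{cor:mean} then forces $\phi_\chi=\phi_{\Lambda^j}$ on the other orbit, if there is one. Therefore $\rho_c=m^3(p_1,\ldots,p_k)$.

\subsubsection*{The group $G_{26}$}
Take $c$ to be the product of the standard generators. It maps to a Coxeter element in each factor of the quotient $G_4\times\ZZ/2\ZZ$. The table lists twelve characters of degree at most $2$, and these are the characters of nonzero weight of that quotient. The image of $W_X$ is a product of reflection subgroups of the two factors, and every reflection subgroup of either factor is the stabilizer of a flat. By the cases of ranks $1$ and $2$, the twelve characters contribute the right side of \eqref{eq:product}.

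The six remaining characters have degree $8$. Two of them have $\beta=N-3h/2$, and they cancel as in the previous case. The other four form two Galois orbits, of total weights $8$ and $-8$. To compare these orbits, take $k=1$ and $X\neq0$. Then $\rho_c(X)=0$, since $c$ fixes no nonzero vector. The right side of \eqref{eq:product} also vanishes, because $W_X$ is generated by at most two reflections and so does not map onto $G_4\times\ZZ/2\ZZ$. Hence $\phi_\chi(X)$ is the same on the two orbits. This is also true at $X=0$, so the two orbits cancel for every $k$.
\end{proof}

\subsection{Short formulas}

An \emph{expansion} of a sequence $(T_k)_{k\geq1}$ is a finitely supported function $w$ on the nonzero polynomials such that
\[
|W|\,T_k=\sum_fw(f)\,f(x_1)\cdots f(x_k)\qquad\text{for all }k\geq1.
\]
A short formula is the same as an expansion supported on at most $n+1$ polynomials. By Lemma~\ref{lem:frob}, $F_c$ has the expansion $w_c$, where $w_c(f)$ is the total weight of the characters with $f_\chi=f$.

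\begin{lemma}\label{lem:unique}
If $\sum_fw(f)f(x)^k=0$ for all $k\geq1$, then $w=0$. In particular, expansions are unique.
\end{lemma}

\begin{proof}
Evaluate at a point where the polynomials in the support take distinct nonzero values, and use the Vandermonde determinant.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that $\cS$ is admissible and that $T_k^{\cS}$ has a short formula. Then its expansion $w$ is supported on exactly $n+1$ polynomials $g_0,\ldots,g_n$, and
\[
w(g_j)=(-1)^j\binom nj,\qquad [x^n]g_j=1,\qquad [x^{n-1}]g_j=N-jh.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generate}, $\cS$ contains every factorization of $c$ into reflections and copies of the identity. So $T^\cS_k$ and $F_c$ agree on the monomials whose exponents all lie in $\{n-1,n\}$. Put $\lambda_f(z)=z[x^n]f+[x^{n-1}]f$. Using Corollary~\ref{cor:mean}, we get
\[
\sum_fw(f)\lambda_f(z)^k=\sum_\chi\chi(1)\chi(c^{-1})(z+\beta_\chi)^k=\sum_j(-1)^j\binom nj(z+N-jh)^k
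\]
for all $k\geq 1$. By Lemma~\ref{lem:unique}, the sum of $w(f)$ over the $f$ with $\lambda_f=z+N-jh$ is $(-1)^j\binom nj$. There are $n+1$ values of $j$ and at most $n+1$ polynomials, so there is exactly one polynomial for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
For (a), by symmetry we may extract a monomial in $x_2,\ldots,x_k$ in which $r$ exponents equal $n-1$ and the rest equal $n$. From $|W|F_c$ we obtain $\sum_\chi\chi(1)\chi(c^{-1})\beta_\chi^rf_\chi(x_1)$. From $|W|J_P$ we obtain $\sum_j(-1)^j\binom nj(N-jh)^rf_{\Lambda^j}(x_1)$. These agree by Corollary~\ref{cor:mean}.

For (b), statement (i) implies (ii) by \eqref{eq:short}. If (ii) holds, then Lemma~\ref{lem:short} and Corollary~\ref{cor:mean} give $g_j=f_{\Lambda^j}$, which is (i). Statement (iv) implies (iii) by Proposition~\ref{prop:product}. It implies (ii) by Jackson's formula and \cite[Thms.~1.3 and~5.1, Prop.~5.3]{LM}. It remains to show that (ii) and (iii) both fail for the groups outside (iv).

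For $G(d,d,n)$ with $n\geq4$, Corollary~\ref{cor:ddn} and Lemma~\ref{lem:short} rule out (ii). This group has one orbit of hyperplanes, so (iii) would imply (i), and it fails too.

For the groups \eqref{eq:ten}, either statement would give $|w_c(f)|\leq2^{n-1}$ for all $f$. For (ii), this follows from Lemma~\ref{lem:short}. For (iii), expand each $m^{n_\cO}$ by its defining alternating sum. The resulting coefficients, which are signed products of binomial coefficients, have positive part $2^{n-1}$ and negative part $-2^{n-1}$, and summing against the $\kappa_{X_i}$ gives an expansion of $F_c$. However, in the tables of \cite[App.~A]{LM}, characters of the following degrees $D$ give a polynomial $f$ with $|w_c(f)|=D$:
\[
\begin{array}{c|cccccccccc}
W&G_{25}&F_4&G_{29}&H_4&G_{32}&G_{33}&G_{34}&E_6&E_7&E_8\\\hline
D&9&12&24&40&24&20&90&90&280&7168\\
2^{n-1}&4&8&8&8&8&16&32&32&64&128
\end{array}
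\]
In each case $D>2^{n-1}$.
\end{proof}

\begin{example}
For $F_4$, the table gives $F_c(x,y)=J_P-\frac43(x^2-1)(y^2-1)$. So part (a) already fails when two factors have fixed spaces of codimension $2$.
\end{example}

\section{Transitive factorizations in the exceptional groups}\label{sec:trans}

For a subgroup $K$ of $W$, let $N_K$ be the number of reflections in $K$, and put
\[
f_K(x):=\sum_{u\in K}x^{\dim\fix(u)}=x^n+N_Kx^{n-1}+\cdots.
\]

\subsection{Arbitrary conditions in $E_8$}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(b)]
We first show that $N_K\leq56$ for each proper subgroup $K$ containing $c$. The reflections in $K$ come from a proper root subsystem, which $c$ preserves. If this subsystem had a component $E_7$, then $c$ would preserve the real line orthogonal to it. That is impossible, since the eigenvalues of $c$ are primitive $30$th roots of unity. So all components have Coxeter number at most $14$, and there are at most $8\cdot14/2=56$ positive roots.

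Suppose that $T_k^\cS$ has a short formula, with expansion $w$. Every factorization outside $\cS$ lies in a proper subgroup $K$ containing $c$. So for real $x>0$, the difference $D_k:=(F_c-T_k^\cS)(x,\ldots,x)$ satisfies
\[
0\leq D_k\leq\sum_Kf_K(x)^k.
\]
The table for $E_8$ shows that $w_c$ takes the values $112$ and $-84$ on two polynomials that begin
\[
x^8+60x^7+1430x^6+\cdots\qquad\text{and}\qquad x^8+60x^7+1460x^6+\cdots.
\]
Let $f$ be either of them. Choose a large $x$ such that $f(x)>f_K(x)$ for all the subgroups $K$, and such that the polynomials in the supports of $w$ and $w_c$ take distinct values at $x$. The series
\[
|W|\sum_{k\geq1}D_kz^k=\sum_g\bigl(w_c(g)-w(g)\bigr)\frac{g(x)z}{1-g(x)z}
\]
has radius of convergence larger than $1/f(x)$, so it has no pole at that point. Hence $w(f)=w_c(f)\neq0$. The support of $w$ therefore contains two polynomials that begin $x^8+60x^7$, contrary to Lemma~\ref{lem:short}.
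\end{proof}

\subsection{Conditions on the generated subgroup}

In this subsection all subgroups named $K$ or $L$ contain $c$. Let $\cT$ be a set of such subgroups with $W\in\cT$. Let $\cS$ be the set of factorizations whose factors generate a member of $\cT$. Define integers $a_L$ by requiring that $\sum_{L\supseteq K}a_L$ be $1$ for $K\in\cT$ and $0$ for $K\notin\cT$. Then $T_k^\cS=\sum_La_LF_c^L$, where $F_c^L$ counts the factorizations with all factors in $L$.

The proof of Lemma~\ref{lem:frob} applies to $L$ and gives
\[
|W|F_c^L=[W:L]\sum_\psi\psi(1)\psi(c^{-1})\prod_if_\psi(x_i),
\]
summed over the irreducible characters $\psi$ of $L$. The trivial character gives $f_L$, with $f_L(1)=|L|$. Every other $f_\psi$ vanishes at $1$. So $T_k^\cS$ has an expansion $w$, and
\begin{equation}\label{eq:wK}
w(f_K)=[W:K]\sum_{L\,:\,f_L=f_K}a_L.
\end{equation}

\begin{lemma}\label{lem:index}
Suppose that $T_k^\cS$ has a short formula, and that $K$ has the largest order among the subgroups outside $\cT$. Let $r=[W:K]$, and let $s$ be the number of $L\notin\cT$ with $f_L=f_K$. Then there is an odd $j$ with
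\[
rs=\binom nj\qquad\text{and}\qquad N_K=N-jh.
\]
\end{lemma}

\begin{proof}
We have $a_W=1$, and $a_L=0$ when $|K|<|L|<|W|$. When $|L|=|K|$, it follows that $a_L$ is $0$ for $L\in\cT$ and $-1$ for $L\notin\cT$. So $w(f_K)=-rs$ by \eqref{eq:wK}, and Lemma~\ref{lem:short} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(a)]
If $W$ is not in the list \eqref{eq:ten}, use all factorizations (Theorem~\ref{thm:cox}) or, for $G(d,d,n)$, the transitive ones \cite[Thm.~1.4]{LM}. Now let $W$ be in the list, and suppose that $T_k^\cS$ has a short formula. By Theorem~\ref{thm:cox}, some subgroup lies outside $\cT$. Take $K,r,s,j$ as in Lemma~\ref{lem:index}.

Consider the action of $W$ on the $r$ cosets of $K$. On average, a reflection fixes $rN_K/N$ cosets. Except in $F_4$, the reflections generate conjugate subgroups of prime order. So in these groups every reflection moves exactly $rjh/N$ cosets.

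\subsubsection*{The groups $G_{25}$ and $G_{32}$}
Here $(n,h,N)$ is $(3,12,24)$ or $(4,30,80)$. Since $N_K\geq0$, we have $j=1$, and so $r$ divides $n$. Then $rh/N$ is $3/2$ for $G_{25}$, and $3/4$ or $3/2$ for $G_{32}$. None of these is an integer.

\subsubsection*{The groups $G_{29}$, $H_4$, $G_{33}$, $G_{34}$, $E_6$, $E_7$ and $E_8$}
The reflections are involutions and $N=nh/2$. So $j\leq n/2$, and each reflection moves $2rj/n$ cosets. We use the following facts \cite[Ch.~8]{LT}, \cite{Atlas}.
\begin{itemize}
\item The composition factors of $G_{29}$ and $H_4$ are $\ZZ/2\ZZ$ and the alternating group of degree $5$.
\item For $G_{33},G_{34},E_6,E_7,E_8$, the derived subgroup $W'$ is quasisimple of index $2$. Its simple quotient is, respectively, $U_4(2)$, $U_4(3)$, $U_4(2)$, $Sp_6(2)$, $O_8^+(2)$.
\item The smallest index of a maximal subgroup is $27$ in $U_4(2)$, $112$ in $U_4(3)$ and $120$ in $O_8^+(2)$. In $Sp_6(2)$ the two smallest indices are $28$ and $36$.
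\end{itemize}

Suppose that $j=1$. Then $r$ divides $n$, and $2r/n$ is a positive even integer. So $r=n$ and the reflections act as transpositions. A transitive group generated by transpositions is symmetric, so $W$ maps onto $\Symm_n$. The composition factors exclude this.

Otherwise $j=3$, and $W$ is $G_{34}$, $E_6$, $E_7$ or $E_8$, with $\binom n3=20,20,35,56$. If $K=W'$, then $rs=2$, which is too small. So $K\cap W'$ is a proper subgroup of $W'$, of index dividing $\binom n3$. Since $W'$ is perfect, the image of $K\cap W'$ in the simple quotient is still proper. It lies in a maximal subgroup whose index divides $\binom n3$, and there is no such subgroup.

\subsubsection*{The group $F_4$}
Here $N=24$ and $h=12$, so $j=1$, $N_K=12$ and $rs=4$. Let $t_1,t_2$ be the long simple reflections and $t_3,t_4$ the short ones.

Suppose that $r=4$. The number of cosets fixed by a long reflection and the number fixed by a short one add up to $4$. If these numbers are $0$ and $4$, then the image of $W$ is generated by two involutions without fixed points, whose product has order dividing $3$. They are equal, so the action is not transitive. If both numbers are $2$, then all the $t_i$ act as transpositions. The images of $t_1,t_2$ commute with those of $t_3,t_4$, since a product of two transpositions never has order $4$. A subgroup $\Symm_3$ of $\Symm_4$ has trivial centralizer, so $t_1,t_2$ have the same image, and so do $t_3,t_4$. Again the action is not transitive.

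Thus $r=s=2$. The group has three subgroups of index $2$. The two that contain reflections lie outside $\cT$ and have $a=-1$, and the third has $a\leq0$. Their intersection is $W'$, which has index $4$, contains $c$, and contains no reflection. By the definition of $a$, we get $a_{W'}\geq1$.

If $f_L=f_{W'}$, then $L$ has index $4$ and no reflections. All reflections act on its cosets as involutions without fixed points, and these commute in $\Symm_4$. Hence $L=W'$. By \eqref{eq:wK}, $w(f_{W'})$ is a positive multiple of $4$. But $N_{W'}=N-2h$, so Lemma~\ref{lem:short} requires $w(f_{W'})=6$. This contradiction completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The basis polynomials in rank three}

The polynomials of \cite[Def.~5.2]{LM} were found by experiment, and the constants in their linear members were left unexplained. Formula \eqref{eq:P} accounts for them. In rank $3$ it reads
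\[
P_1(x)=\frac{x-1}{3|W|}\sum_{\dim X=1}|W_X|.
\]
\begin{itemize}
\item In $G_{24}$ there are $21$ and $28$ lines with stabilizers of orders $8$ and $6$. This gives $(x-1)/3$.
\item In $G_{27}$ there are $45$, $36$ and $120$ lines with stabilizers of orders $8$, $10$ and $6$. This gives $2(x-1)/9$.
\item In $G(d,d,3)$ there are $3$ and $d^2$ lines with stabilizers of orders $2d$ and $6$. This gives $(d+1)(x-1)/(3d)$.
\end{itemize}
These are the three polynomials in question.

\subsection{A single element in a Chevalley group}

For Weyl groups, the average in Theorem~\ref{thm:uniform refined} is the value at $q=1$ of a normalized count for one element. Let $G$ be the group of $\mathbb F_q$-points of a split simple algebraic group with Weyl group $W$ and Borel subgroup $B$. The constituents $\chi_q$ of $\operatorname{Ind}_B^G1$ are indexed by the irreducible characters $\chi$ of $W$. Let $D_j(q)$ be the degree of $\Lambda^j_q$. It is a polynomial in $q$ with $D_j(1)=\binom nj$.

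\begin{proposition}
Let $s\in G$ be a regular element of a maximal torus $T$ of Coxeter type, and let $\Pi_1,\ldots,\Pi_k$ be parabolic subgroups of coranks $p_1,\ldots,p_k$. The number of factorizations $s=g_1\cdots g_k$, together with a choice for each $i$ of a conjugate of $\Pi_i$ containing $g_i$, is
\[
|G|^{k-1}\sum_{j=0}^n(-1)^jD_j(q)^{1-k}\prod_{i=1}^k\binom{p_i}j .
\]
It depends only on the coranks, and at $q=1$ the sum becomes $m^n(p_1,\ldots,p_k)$.
\end{proposition}

\begin{proof}
The number of conjugates of $\Pi_i$ containing $g$ is the value of $\operatorname{Ind}_{\Pi_i}^G1$ at $g$. This character equals $\sum_\chi(\dim\chi^{W_{X_i}})\chi_q$, where $W_{X_i}$ is the Weyl group of $\Pi_i$ and $\dim X_i=p_i$ \cite{CIK}. By the Frobenius formula, the count is
\[
|G|^{k-1}\sum_\chi\chi_q(s^{-1})\,\chi_q(1)^{1-k}\prod_i\dim\chi^{W_{X_i}}.
\]
By \cite[\S7]{DL}, $\chi_q(s^{-1})$ is the multiplicity of $\chi_q$ in the Deligne--Lusztig character $R_T^1$. Lusztig \cite{Lu} showed that this multiplicity is $(-1)^j$ for $\chi=\Lambda^j$ and $0$ for all other $\chi$; see also \cite{Mi}. Now use Lemma~\ref{lem:wedge}.
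\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection{Formulas of other shapes}

For the ten groups \eqref{eq:ten}, we have not found a closed uniform formula for $F_c$ itself. Theorems~\ref{thm:cox} and~\ref{thm:trans} exclude the formulas with $n+1$ product terms that hold for all $k$, and hence Jackson sums in any basis. They say nothing about other kinds of formula.

\begin{question}
Is there a uniform expression for the difference $F_c-J_P$, at least for two factors?
\end{question}

\subsection{Dependence on the classification}

Theorems~\ref{thm:uniform} and~\ref{thm:uniform refined} are proved without case analysis. Theorems~\ref{thm:cox} and~\ref{thm:trans} use the classification, Theorem~\ref{thm:CD}, and the computer-generated tables of \cite{LM}.

\begin{question}
Can the equivalence of (i) and (iii) in Theorem~\ref{thm:cox} be proved directly? Does Theorem~\ref{thm:trans}(b) hold for all ten groups?
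\end{question}

\end{document}
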